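\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\leflip}{\le_{\mathrm{flip}}}
\newcommand{\lelex}{\le_{\mathrm{lex}}}
\newcommand{\ltlex}{<_{\mathrm{lex}}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title{Higher Bruhat orders have exponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

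\begin{document}
\raggedbottom

\begin{abstract}
We prove that for every fixed $k\ge4$ the higher Bruhat order $B(n,k)$ has Dushnik--Miller dimension $2^{\Theta(n^k)}$. The previous lower bound, due to Poliakova, was of order $n^{2k+1}$. Ours matches the number of elements of the poset up to a constant factor in the exponent. For $k=3$ we obtain the lower bound $2^{\Omega(n)}$, which we do not know to be sharp. Thus there is no polynomial upper bound for any $k\ge3$, which answers her question. Both bounds come from standard examples that encode set disjointness.
\end{abstract}

\maketitle

\section*{Introduction}

The Dushnik--Miller dimension of a finite poset is the minimum number of chains needed to embed it in their product \cite{DM}. For the weak order on $S_n$ it equals $n-1$; see \cite{Reading}. The weak order is the case $k=1$ of the higher Bruhat orders $B(n,k)$ of Manin and Schechtman \cite{MS}. By a theorem of Ziegler \cite{Ziegler}, the elements of $B(n,k)$ are the consistent families of $(k+1)$-subsets of $[n]$, and one goes up in the order by flips, which add a single set without losing consistency. For $k=2$ this order coincides with inclusion \cite{FW00}. For $k\ge3$ it does not \cite{Ziegler,Poliakova}.

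Poliakova \cite{Poliakova} recently began the study of dimension for these posets. She showed that the inclusion order has dimension $\Theta_k(n^k)$, which also gives $\dim B(n,2)=\Theta(n^2)$. For the flip order with $k\ge3$ she proved $\dim B(n,k)=\Omega_k(n^{2k+1})$, the best lower bound known to us, and asked whether the dimension is bounded by a polynomial in $n$. We show that it is not:
\[
\log_2\dim B(n,k)=\Theta_k(n^k)\qquad(k\ge4),
\]
and
\[
\log_2\dim B(n,3)\ge n/9-O(\log n).
\]
The whole poset has $2^{\Theta_k(n^k)}$ elements \cite{Balko,Chau}, so for $k\ge4$ its dimension is at least a fixed positive power of its size. For $k=3$ our bound falls short of the upper bound $2^{O(n^3)}$, and the order of the exponent remains open.

As in \cite{Poliakova}, the lower bounds come from standard examples, but the obstructions to comparability are different. Hers are supported on $2k+2$ points, while ours are spread over the ground set. We encode an increasing function on a $k$-dimensional grid in a consistent family. Every flip path between two such families cuts the grid in two, and the functions must satisfy an inequality across the cut. For $k\ge4$ we make this inequality fail along a connected set of edges, and then install $\Theta_k(n^k)$ independent gates. A cut can pass through a gate exactly when both families have opened it. Comparability thus encodes the intersection of two sets of gates, and the usual fooling set for disjointness gives the standard example.

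Three of our tools are versions of classical ones. Lemma~\ref{lem:lift} modifies Rambau's expansion of signotopes \cite{Rambau,FW01}, which Marc \cite{Marc} has also used in proving that flip distance in $B(n,k)$ is NP-complete. Lemma~\ref{lem:lex} is a lexicographic extension in the sense of Las Vergnas, and Lemma~\ref{lem:alt}(i) is circuit--cocircuit orthogonality; see \cite{BLSWZ} for both. We prove the versions we need.

\section{Preliminaries}

Let $E$ be a finite ordered set. We write $G+c$ and $G-c$ for adding and removing an element. The \emph{packet} $P(H)$ of $H\subseteq E$ lists the sets $H-h$ as $h$ runs through $H$ from right to left. We identify a family $X$ of $r$-sets with its sign function, equal to $+$ on the members of $X$ and to $-$ elsewhere, and treat signs as $\pm1$. The family is \emph{consistent} if it changes sign at most once along the packet of each $(r+1)$-set. A \emph{flip path} is a sequence of consistent families, each obtained from the previous one by adding one set. We write $X\leflip Y$ if a flip path leads from $X$ to $Y$. For $|E|=n$ and $r=k+1$ this is the poset $B(n,k)$.

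We use two published results. First, let $W$ be a consistent family of $r$-sets. Reading $P(H)$ forwards for $H\notin W$ and backwards for $H\in W$ generates a partial order $\preceq_W$ on the $(r-1)$-sets \cite[Theorem~4.1]{Ziegler}. Second, for $n>k\ge2$, Balko \cite[Theorem~3]{Balko} proved
\begin{equation}\label{eq:balko}
\log_2|B(n,k)|\le 2^{k-1}n^k/k!.
\end{equation}
The dimension of a poset is at most its size, so \eqref{eq:balko} also bounds $\log_2\dim B(n,k)$.

\begin{lemma}\label{lem:standard}
Suppose that a poset has elements $x_A$ and $y_A$ for each subset $A$ of a nonempty finite set $\Gamma$, and that $x_A\le y_{A'}$ if and only if $A\cap A'\ne\varnothing$. Then its dimension is at least $\binom{|\Gamma|}{\lfloor|\Gamma|/2\rfloor}$.
\end{lemma}

\begin{proof}
For sets $A,A'$ of size $\lfloor|\Gamma|/2\rfloor$, we have $x_A\le y_{\Gamma\setminus A'}$ exactly when $A\ne A'$. In an embedding into a product of chains, each such $A$ needs a coordinate in which $x_A>y_{\Gamma\setminus A}$. A coordinate serving two different sets would have $x_A>y_{\Gamma\setminus A}\ge x_{A'}>y_{\Gamma\setminus A'}\ge x_A$.
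\end{proof}

All our flip paths are assembled from the following ones.

\begin{lemma}\label{lem:max}
Let $X\subseteq Y$ be consistent families of $r$-sets. If all sets in $Y\setminus X$ have the same maximum $c$, then $X\leflip Y$.
\end{lemma}

\begin{proof}
Let $E'$ consist of the elements smaller than $c$, and let $W$ be the common restriction of $X$ and $Y$ to $E'$. For an $r$-set $H\subseteq E'$, the packet of $H+c$ is $H$ followed by the sets $G+c$ with $G\in P(H)$. So $\{G\subseteq E':G+c\in X\}$ meets $P(H)$ in a beginning segment if $H\in W$, and in an ending segment otherwise. This says that it is an order ideal of $\preceq_{\overline W}$, where $\overline W$ is the complement of $W$. The same holds for $Y$.

Add the missing sets along a linear extension of $\preceq_{\overline W}$. Each intermediate family again gives an ideal, so it is consistent on the packets $P(H+c)$. Any other packet has at most one member with maximum $c$, so there the family agrees with $X$ or with $Y$.
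\end{proof}

\section{Parallel classes}

\subsection{States}

Partition $E$ into intervals, called \emph{classes}. A set is \emph{simple} if it has at most one element in each class. A \emph{transversal} of some classes has exactly one element in each of them and no other elements.

\begin{definition}
A \emph{state} of rank $r$ is a sign function $X$ on the simple $r$-sets with the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=2.8em]
\item $X$ changes sign at most once along the packet of each simple $(r+1)$-set.
\item If an element of $G$ is followed by $\ell$ elements of $G$, then moving it to the right within its class does not decrease $(-1)^\ell X(G)$.
\end{enumerate}
\end{definition}

For a set $G$ that is not simple, let $C$ be the last class containing at least two of its elements. The \emph{default sign} of $G$ is $(-1)^\ell$, where $\ell$ counts the elements of $G$ after $C$.

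\begin{lemma}\label{lem:default}
For $r\ge2$, a sign function on the simple $r$-sets is a state if and only if its extension by default signs is consistent.
\end{lemma}

\begin{proof}
Simple packets are covered by (S1). Let $H$ be an $(r+1)$-set that is not simple, with $C$ as above and default sign $\eps$. Deleting an element after $C$ gives the sign $-\eps$, and deleting an element before $C$ gives $\eps$. The deletions in $C$ lie between these two blocks in $P(H)$. If they are not simple, they all have the same sign, and there is at most one change. Otherwise they are two sets $G+c$ and $G+c'$ with $c<c'$, in this order. At least one outer block is nonempty, so consistency fails exactly when their signs are $\eps,-\eps$. This is what (S2) forbids.
\end{proof}

We therefore regard states of rank $k+1$ as elements of $B(|E|,k)$. Default signs cannot change along a flip path between two states, so such a path consists of states.

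\subsection{Adding a class}

A new class on the left raises the rank.

\begin{lemma}\label{lem:lift}
Let $V$ be a state of rank $r$, and let $T$ be a sign function satisfying \textup{(S2)} on the transversals of the last $r+1$ classes. Assume that whenever the first and last members of the packet of such a transversal $G$ have different signs in $V$, the sign $T(G)$ is that of the last member. Add a singleton class on the left. Then
\[
\widehat V(G)=
\begin{cases}
T(G)&\text{if $G$ is a transversal of the last $r+1$ classes},\\
V(G-\min G)&\text{for every other simple $(r+1)$-set $G$}
\end{cases}
\]
is a state of rank $r+1$.
\end{lemma}

\begin{proof}
Property (S2) is inherited. Let $H$ be a simple $(r+2)$-set and put $G=H-\min H$. The element $\min H$ lies before the last $r+1$ classes. So the signs on $P(H)$ are those of $V$ on $P(G)$, followed by $\widehat V(G)$. The final sign either repeats the previous one or equals $T(G)$. In both cases there is at most one change.
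\end{proof}

We also add classes on the right, keeping the rank. We may always give all simple sets containing a given new element the same sign, provided these signs weakly increase from left to right in the new class. Indeed, a new packet is then constant after its first member. The next lemma gives an intermediate choice for one new element.

\begin{lemma}\label{lem:lex}
Let $V$ be a state of rank $r\ge1$, and let $w$ be a transversal of the last $r-1$ classes. Add a singleton class $\{p\}$ on the right. Then $V$ extends to a state in which $w+p$ has any prescribed sign and the following holds. Let $\rho\ne w$ be a transversal of the same classes, let $C$ be the last class in which $\rho$ and $w$ differ, and let $\ell$ count the elements of $\rho+p$ after $C$. Then $\rho+p$ has sign $(-1)^\ell$ if and only if $\rho$ is to the right of $w$ in $C$.
\end{lemma}

\begin{proof}
For $r=1$ there is nothing to check. Otherwise let $c=\max w$, and let $C'$ be its class. The function $V^*(G)=-V(G+c)$ is a state of rank $r-1$ on the classes before $C'$. Extend it to $p$ by induction, using $w-c$ and the opposite prescribed sign. For every simple $(r-1)$-set $\rho$, put
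\[
V(\rho+p)=
\begin{cases}
V(\rho+c)&\text{if }\rho\cap C'=\varnothing,\\
+&\text{if $\rho$ contains $c'\in C'$ with $c'<c$},\\
-V^*(\rho-c+p)&\text{if }c\in\rho,\\
-&\text{if $\rho$ contains $c'\in C'$ with $c'>c$}.
\end{cases}
\]
This has the required signs and satisfies (S2). Consider a simple packet $P(G+p)$. If $G$ avoids $C'$, its signs are those on $P(G+c)$. If $G=G'+c$, they are those of $-V^*$ on $P(G'+p)$, with the first one repeated. If $G=G'+c'$ with $c'\in C'-c$, they are $V(G'+c')$, then $V(G'+c)$, and then constantly $+$ for $c'<c$ or constantly $-$ for $c'>c$. This last sequence is monotone by (S2).
\end{proof}

\subsection{Alternating sets}

Let $Z$ be a state of rank $k+1$, extended by default signs, and let $v$ be a simple $k$-set. Put $\chi_v(h)=0$ for $h\in v$, and
\[
\chi_v(h)=(-1)^{|\{e\in v:\,e>h\}|}\,Z(v+h)\qquad(h\notin v).
\]
The function $\chi_v$ weakly increases from left to right in every class. This follows from (S2) if the class avoids $v$, and from the default signs otherwise. Call a set $K$ \emph{$\eps$-alternating} for $v$ if
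\[
\chi_v(h)=\eps(-1)^{|\{e\in K:\,e>h\}|}\qquad\text{for all }h\in K\setminus v.
\]

\begin{lemma}\label{lem:alt}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item An $\eps$-alternating $(k+1)$-set $G$ has $Z(G)=\eps$.
\item Let $\lambda_1<\dots<\lambda_d<c_0<c_1<\dots<c_k$ with $1\le d<k$, and suppose that these elements without $c_0$ form an $\eps$-alternating set. Then
\[
Z(\lambda_1,\dots,\lambda_d,c_0,\dots,c_{k-d})=(-1)^d\eps
\quad\Longrightarrow\quad Z(c_0,\dots,c_k)=\eps.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $|G\setminus v|$. If this number is $1$, the claim is the definition of $\chi_v$. Otherwise choose $e\in v\setminus G$, and write $G_h=G+e-h$. If $G\setminus v$ has elements on both sides of $e$, let $h,h'$ be the nearest ones on each side. Then $G_h$ and $G_{h'}$ are $\eps$-alternating, and $G$ lies between them in $P(G+e)$. If all elements of $G\setminus v$ are on one side of $e$, let $h$ be the nearest and $h'$ the farthest. Then $G_h$ is $\eps$-alternating, $G_{h'}$ is $(-\eps)$-alternating, and $G_h$ lies between $G_{h'}$ and $G$. In both cases induction and consistency give $Z(G)=\eps$.

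(ii) Put $G_i=\{\lambda_{i+1},\dots,\lambda_d,c_0,\dots,c_{k-d+i}\}$ for $0\le i\le d$, and $K_i=G_i+\lambda_i-c_0$ for $i\ge1$. By (i), $Z(K_i)=(-1)^{d-i}\eps$. The packet of $K_i+c_0$ starts with $G_{i-1}$, contains $K_i$, and ends with $G_i$. So $Z(G_{i-1})=-Z(K_i)$ forces $Z(G_i)=Z(K_i)$. Apply this for $i=1,\dots,d$.
\end{proof}

\section{Comparability and cuts}

\subsection{The ground set}

Fix $k\ge3$ and $D=\{0,\dots,N\}$. Our ground set has the classes
\[
\{g\}<\{g'\}<S<C_0<C_1<\dots<C_k,
\]
except that $S$ is absent when $k=3$. For $j\ge1$, label $C_j$ by $D$, increasing from left to right if $k-j$ is odd and from right to left otherwise. Label $S$ and $C_0$ by intervals of integers, increasing from left to right if $k$ is even and from right to left otherwise. We denote elements by their labels, reserving $s$ for $S$ and $t$ for $C_0$. A point of $D^j$ is then also a transversal of $C_1,\dots,C_j$.

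In these labels, (S2) says that the sign of $(t,u_1,\dots,u_k)$ weakly increases with $t$ and weakly decreases with each $u_j$. In any other simple set, the direction for an element is reversed exactly when the number of elements after it has changed parity. The label $s$ behaves like $t$.

We give $D^j$ the product order $\le$, and also the lexicographic order $\lelex$ in which the \emph{last} coordinate is the most significant. From now on, increasing means weakly increasing for the product order. Fix an increasing function $\sigma\colon D\to\mathbb Z$, with $\sigma=0$ if $k=3$. A function $\beta\colon D^j\to\mathbb Z\cup\{\pm\infty\}$ is \emph{steep} if $\beta(b)-\sigma(b_1)$ is increasing. Steep functions are increasing.

\begin{definition}\label{def:base}
For a steep function $\beta$ on $D^{k-2}$, define signs $V_\beta$ on the simple $(k-1)$-subsets of $S\cup C_0\cup\dots\cup C_{k-2}$ as follows. The set $(t,b)$ has sign $+$ if and only if $t\ge\beta(b)$. For $k\ge4$, each remaining set arises from a transversal $(s,t,b)$ by omitting one class $C_j$, and has sign $+$ if and only if
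\[
\begin{array}{ll}
s+\sigma(b_1)\ge\beta(b)&\text{when }j=0,\\[2pt]
b^*\text{ exists and }s+\sigma(b^*)\ge\beta(b^*,b_2,\dots,b_{k-2})&\text{when }j=1,\\[2pt]
s+\sigma(b_1)>t&\text{when }2\le j\le k-2.
\end{array}
\]
Here $b^*$ is the least element of $D$ with $s+\sigma(b^*)>t$.
\end{definition}

\begin{lemma}\label{lem:base}
$V_\beta$ is a state, and its signs weakly increase when $\beta$ is lowered.
\end{lemma}

\begin{proof}
The second claim is clear. By steepness, the sign for $j=0$ increases with $s$ and decreases with every $b_i$. The element $b^*$ increases with $t$ and decreases with $s$. So the sign for $j=1$ increases with $s$ and decreases with $t$ and with every $b_i$, $i\ge2$. The sign for $j\ge2$ increases with $s$ and $b_1$ and decreases with $t$. Together with the formula for $(t,b)$, this gives (S2).

For $k=3$ there are no simple packets. For $k\ge4$ the packet of $(s,t,b)$ has signs $\eps_2,\dots,\eps_2,\eps_1,\eps_0,\eps$, where $\eps_j$ comes from omitting $C_j$ and $\eps=V_\beta(t,b)$. If $\eps_2=+$, then $b_1\ge b^*$ gives $\eps_1\ge\eps_0$, and $s+\sigma(b_1)>t$ gives $\eps_0\ge\eps$. If $\eps_2=-$, then either $b_1<b^*$ or $b^*$ does not exist, and both inequalities are reversed. This proves (S1).
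\end{proof}

\subsection{Configurations}

A \emph{level} of $D^{k-1}$ is a set $D^{k-2}\times\{p\}$. A final segment $I$ of $(D^{k-1},\lelex)$ is \emph{split} if it is not a union of levels.

\begin{definition}\label{def:config}
A \emph{configuration} $(\beta,I,\phi,\kappa,f)$ consists of a steep function $\beta$ on $D^{k-2}$, a final segment $I$ of $(D^{k-1},\lelex)$, an increasing function $\phi\colon D^{k-1}\to\mathbb Z$, an integer $0\le\kappa<N$, and an increasing function $f\colon D^k\to\mathbb Z$. We require, for all $a=(b,p)\in D^{k-1}$,
\begin{gather}
\beta(b)\le\phi(a)\ \text{ if }a\in I,\qquad \beta(b)\ge\phi(a)\ \text{ if }a\notin I,\label{eq:c1}\\
f(a,\kappa)\le\phi(a)\le f(a,\kappa+1).\label{eq:c2}
\end{gather}
\end{definition}

A configuration defines a state $Z(\beta,I,\phi,\kappa,f)$ of rank $k+1$ on the whole ground set, in four steps.
\begin{enumerate}[leftmargin=2.2em]
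\item Extend $V_\beta$ to $C_{k-1}$. The simple sets containing $p\in C_{k-1}$ get the sign $+$ if $I$ contains level $p$, and $-$ if $I$ avoids it. For the at most one remaining $p$, use Lemma~\ref{lem:lex}. By our choice of labels, this can be done so that $a\in D^{k-1}$ has sign $+$ if and only if $a\in I$.
\item Add $g'$ by Lemma~\ref{lem:lift}, with $T(t,a)=+$ if and only if $t<\phi(a)$.
\item Add $C_k$, giving the simple sets containing $q\in C_k$ the sign $+$ if and only if $q\le\kappa$.
\item Add $g$ by Lemma~\ref{lem:lift}, with $T(t,u)=+$ if and only if $t\ge f(u)$.
\end{enumerate}
The hypothesis of Lemma~\ref{lem:lift} holds in step 2 by \eqref{eq:c1}: if $a\in I$ and $t<\beta(b)$, then $t<\phi(a)$, while if $a\notin I$ and $t\ge\beta(b)$, then $t\ge\phi(a)$. It holds in step 4 by \eqref{eq:c2}: if $q\le\kappa$ and $t\ge\phi(a)$, then $t\ge f(a,q)$, while if $q>\kappa$ and $t<\phi(a)$, then $t<f(a,q)$.

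Note that a simple set $\{g,g'\}\cup G$ gets the sign of $G$ from step 1 if $G$ avoids $C_k$. If $G$ contains $q\in C_k$, the sign is $+$ exactly when $q\le\kappa$.

\begin{lemma}\label{lem:moves}
Each of the following moves between two configurations goes up in the flip order: lowering $\beta$ while $I$ is not split; enlarging $I$, unless it is split both before and after; raising $\phi$; increasing $\kappa$ by one; lowering $f$.
\end{lemma}

\begin{proof}
Each move weakly increases all signs. Divide it into steps as follows. Enlarge $I$ one level at a time. Change a function for one value of its last argument at a time, starting from the smallest value when lowering and from the largest when raising. The intermediate functions are still increasing, or steep in the case of $\beta$. Conditions \eqref{eq:c1} and \eqref{eq:c2} are pointwise and hold at both ends, so they hold throughout. In each step, all sets that change sign have the same maximum, namely the element of $C_{k-2}$, $C_{k-1}$ or $C_k$ being treated. Lemma~\ref{lem:max} applies.
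\end{proof}

For the rest of this section, fix steep functions $\beta^-\le\beta^+$ on $D^{k-2}$ and increasing functions $f^-\le f^+$ from $D^k$ to $\mathbb Z$. Assume that $f^-(u)=f^+(u)$ whenever $u_k\in\{0,N\}$, that $f^+(b,p,0)\le\beta^+(b)$, and that $f^-(b,p,N)\ge\beta^-(b)$. We study the pair
\begin{equation}\label{eq:xy}
x=Z\bigl(\beta^+,\varnothing,f^+(\cdot,0),0,f^+\bigr),\qquad
y=Z\bigl(\beta^-,D^{k-1},f^-(\cdot,N),N-1,f^-\bigr).
\end{equation}

\subsection{From cuts to flip paths}

\begin{proposition}\label{prop:path}
Let $f\colon D^k\to\mathbb Z$ be increasing with $f^-\le f\le f^+$, and let $\xi\colon D^{k-1}\to\mathbb Z$ be steep with $\beta^-(b)\le\xi(b,p)\le\beta^+(b)$. Let $\varnothing=I_0\subseteq\dots\subseteq I_N=D^{k-1}$ be lexicographic final segments, at most one of them split. If
\[
f(a,q)\ge\xi(a)\ \text{ for }a\in I_q,\qquad f(a,q)\le\xi(a)\ \text{ for }a\notin I_q,
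\]
then $x\leflip y$.
\end{proposition}

\begin{proof}
We use the moves of Lemma~\ref{lem:moves}. First lower $f^+$ to $f$. We then maintain two conditions, which hold at this point and together imply \eqref{eq:c1}.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $\phi\ge\xi$ on $I$, and $\phi\le\xi$ outside $I$.
\item $\beta\le\xi(\cdot,p)$ if $I$ meets level $p$, and $\beta\ge\xi(\cdot,p)$ if $I$ does not contain level $p$.
\end{enumerate}
For $q=1,\dots,N$, start with $I=I_{q-1}$, $\phi=f(\cdot,q-1)$ and $\kappa=q-1$, and proceed as follows.

Raise $\phi$ to the pointwise median of $f(\cdot,q-1)$, $\xi$ and $f(\cdot,q)$. This function is increasing and satisfies \eqref{eq:c2}. It is at least $\xi$ on $I_q$ and at most $\xi$ outside $I_{q-1}$. So (a) holds for every $I$ between $I_{q-1}$ and $I_q$.

Next go through the levels $p$ that meet $I_q\setminus I_{q-1}$, in decreasing order. For each of them, lower $\beta$ to $\xi(\cdot,p)$, and then add to $I$ the points of $I_q$ in this level. This preserves (b), because $\xi$ is increasing. If $I$ is already split at level $p$, then (b) gives $\beta=\xi(\cdot,p)$, so $\beta$ is never changed while $I$ is split.

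Now raise $\phi$ to $f(\cdot,q)$, which preserves (a). If $q<N$, increase $\kappa$ to $q$.

After the last round, lower $\beta$ to $\beta^-$ and $f$ to $f^-$. We have reached $y$.
\end{proof}

\subsection{From flip paths to cuts}

Suppose now that a flip path from $x$ to $y$ is given. The \emph{time} of a set is the number of the step that adds it, with time $-\infty$ for members of $x$ and $+\infty$ for non-members of $y$. Times are monotone along every packet, since the members present form a growing beginning or ending segment.

For $u\in D^k$, let $\tau_j(u)$ be the time of $\{g,g'\}\cup(u-u_j)$. Then $\tau_k(u),\dots,\tau_1(u)$ are consecutive times along a packet. The time $\tau_k(u)$ is always finite. The others are $-\infty$ if $u_k=0$, finite if $0<u_k<N$, and $+\infty$ if $u_k=N$. Define the \emph{cut}
\[
\U=\{u\in D^k:\tau_k(u)<\tau_1(u)\}.
\]

\begin{lemma}\label{lem:cut}
The cut $\U$ is an up-set. It contains all points with $u_k=N$ and no point with $u_k=0$.

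Suppose that $\tau_j(u)$ is finite and $i\ne j$, and put $v=\{g,g'\}\cup(u-u_i-u_j)$. Let $\eps=-$ if $u\in\U$ and $\eps=+$ otherwise. Then $u$ is $\eps$-alternating for $v$ in one of the two states just before and just after step $\tau_j(u)$.
\end{lemma}

\begin{proof}
The claim about $u_k\in\{0,N\}$ is immediate. For $j<k$, we have $u\in\U$ exactly when $\tau_k(u)<\tau_j(u)$. Increasing $u_j$ fixes $\tau_j$ and, by (S2), does not increase $\tau_k$. Increasing $u_k$ fixes $\tau_k$ and does not decrease $\tau_1$. So $\U$ is an up-set.

The sets $v+u_i$ and $v+u_j$ have the distinct times $\tau_j(u)$ and $\tau_i(u)$. Hence their signs differ in one of the two states; call it $Z$. Write $\{i,j\}=\{l,l'\}$ with $l<l'$. The set $v+u_l$ comes first in the packet, so it is the earlier one in time exactly when $u\in\U$. Thus $Z(v+u_l)=-\eps$ and $Z(v+u_{l'})=\eps$. Since $v$ has $k-l-1$ elements after $u_l$ and $k-l'$ elements after $u_{l'}$, we get $\chi_v(u_l)=\eps(-1)^{k-l}$ and $\chi_v(u_{l'})=\eps(-1)^{k-l'}$.
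\end{proof}

\begin{proposition}\label{prop:cut}
Let $k\ge4$, and assume that the labels of $S$ and of $C_0$ include $f^+(u)$, $f^-(u)-1$ and $f^+(u)-\sigma(u_1)+1$ for all $u\in D^k$. If $u'\le u$, $u'\notin\U$ and $u\in\U$, then
\begin{equation}\label{eq:cut}
f^-(u')-\sigma(u'_1)\le f^+(u)-\sigma(u_1)+1.
\end{equation}
\end{proposition}

\begin{proof}
An increasing lattice path from $u'$ to $u$ has a step from some $z'\notin\U$ to $z=z'+e_j\in\U$. The time $\tau_j(z)=\tau_j(z')$ is finite: this is clear for $j=k$, and for $j<k$ we must have $0<z_k<N$. Choose $i\ne j$. Lemma~\ref{lem:cut} applies to $z$ and $z'$ with the same $v$. Among the two states adjacent to this step of the flip path, it gives a state $Z$ in which $z$ is $(-)$-alternating and a state $Z'$ in which $z'$ is $(+)$-alternating. Since $\chi_v$ increases from left to right in every class, our choice of labels shows that $u\ge z$ is $(-)$-alternating in $Z$ and $u'\le z'$ is $(+)$-alternating in $Z'$.

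Suppose that \eqref{eq:cut} fails, and take $s=f^+(u)-\sigma(u_1)+1$. The set $v+s$ has the same sign $\eps$ in $Z$ and $Z'$, because the set added in this step avoids $S$. In both states $\chi_v(s)=(-1)^k\eps$. Also, by Definition~\ref{def:base}, for all $t$ and all $c\in D^{k-3}$ the set $(g,g',s,t,c)$ has the same sign in $x$ and $y$, and hence along the path. This sign is $+$ exactly when $s+\sigma(c_1)>t$.

If $\eps=-$, then $\{g,g',s\}\cup u$ is $(-)$-alternating in $Z$. For $t=f^+(u)$ we have $s+\sigma(u_1)>t$. Lemma~\ref{lem:alt}(ii) with $d=3$ gives $Z(t,u)=-$, although $(t,u)\in x$.

If $\eps=+$, then $\{g,g',s\}\cup u'$ is $(+)$-alternating in $Z'$. For $t=f^-(u')-1$, the failure of \eqref{eq:cut} gives $s+\sigma(u'_1)\le t$. The same lemma gives $Z'(t,u')=+$, although $(t,u')\notin y$.
\end{proof}

For $k=3$ there is no class $S$, and we get a weaker constraint.

\begin{proposition}\label{prop:cut3}
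Let $k=3$, and assume that all finite values of $f^\pm$ and $\beta^\pm$ are labels of $C_0$. Then there are $\eta(b,q)\in\mathbb Z\cup\{+\infty\}$, for $b\in D$ and $0<q<N$, such that $\beta^-(b)\le\eta(b,q)\le\beta^+(b)$, the value $\eta(b,q)$ weakly decreases with $q$, and for all $p\in D$,
\[
\eta(b,q)\le f^+(b,p,q)\ \text{ if }(b,p,q)\in\U,\qquad
\eta(b,q)\ge f^-(b,p,q)\ \text{ if }(b,p,q)\notin\U.
\]
\end{proposition}

\begin{proof}
Consider the step that adds $\{g,g',b,q\}$, where $b\in C_1$ and $q\in C_3$. Let $\eta(b,q)$ be the least $t$ for which $(g,g',t,b)$ is present at this step, or $+\infty$ if there is none. The bounds by $\beta^\pm$ hold because the path lies between $x$ and $y$. By (S2), the step comes later for larger $q$, so $\eta$ decreases with $q$.

Apply Lemma~\ref{lem:cut} to $u=(b,p,q)$ with $j=2$ and $i=3$, and then Lemma~\ref{lem:alt}(ii) with $(\lambda_1,\lambda_2)=(g,g')$. In one of the two adjacent states, $Z(g,g',t,b)=\eps$ implies $Z(t,u)=\eps$. If $u\in\U$, then $\eps=-$, and taking $t=f^+(u)$ shows that $(g,g',t,b)$ is present. If $u\notin\U$, then $\eps=+$, and taking $t=\eta(b,q)$, when finite, shows that $(t,u)\in y$.
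\end{proof}

\section{The standard examples}

\begin{theorem}\label{thm:main}
Let $k\ge4$ and $m=\lfloor n/(7000k)\rfloor\ge1$. Then
\[
\dim B(n,k)\ge\binom{m^k}{\lfloor m^k/2\rfloor}.
\]
In particular, for $n\ge14000k$,
\[
\frac13\left(\frac{n}{14000k}\right)^k\le\log_2\dim B(n,k)\le\frac{2^{k-1}n^k}{k!}.
\]
\end{theorem}

\begin{theorem}\label{thm:three}
If $m=\lfloor(n-24)/9\rfloor\ge1$, then $\dim B(n,3)\ge\binom{m}{\lfloor m/2\rfloor}$.
\end{theorem}

We have not tried to optimize the constants.

\subsection{A grid of gates}

Let $k\ge4$ and $N=44m+23$. Put $\beta^\pm=\pm\infty$ and
\[
\sigma(i)=44\lceil i/2\rceil,\qquad \theta(i)=\min(0,i-11)+\max(0,i-N+11).
\]
Thus $\theta$ increases from $\theta(0)=-11$ to $\theta(N)=11$ in steps of $0$ or $1$, and vanishes on $[11,N-11]$. On $D^k$ define
\[
\psi(u)=2\sum_{j=1}^ku_j+\sum_{j=2}^k\bigl(22u_j+(-1)^{u_j}\theta(u_{j-1})\bigr),\qquad f_0(u)=22u_1+\psi(u).
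\]
Then
\begin{equation}\label{eq:zigzag}
f_0(u)-\sigma(u_1)=\psi(u)-22\cdot\ind_{u_1\text{ odd}}.
\end{equation}

The \emph{width} of the grid edge from $u$ to $u+e_j$ is $0$ if $j=1$, and $22-2(-1)^{u_j}\theta(u_{j-1})$ if $j\ge2$. Widths are nonnegative. Along an edge of width $\omega$, the function $\psi$ grows by at least $\omega+1$ and at most $\omega+3$. Call an edge \emph{thin} if its width is $0$.

\begin{lemma}\label{lem:thin}
The thin edges connect $D^k$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that they connect each box obtained by fixing the coordinates after $j$. All edges in direction $1$ are thin. For $j\ge2$, the slices $u_j=i$ and $u_j=i+1$ are joined by a thin edge at $u_{j-1}=N$ if $i$ is even, and at $u_{j-1}=0$ if $i$ is odd.
\end{proof}

The \emph{gates} are the $m^k$ points of $\Gamma=\{44,88,\dots,44m\}^k$. For $w\in\Gamma$ put
\[
L_w=\{w-ie_1:0\le i<11\},\qquad R_w=\{w+ie_1:1\le i\le11\}.
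\]
These sets are pairwise disjoint and lie in $[11,N-11]^k$. The function $f_0$ is increasing, and grows by at least $23$ along every edge with an endpoint in one of them. It therefore stays increasing if its values on these sets are changed by at most $11$ each. For $A,A'\subseteq\Gamma$, let
\[
f^+=f_0+11\sum_{w\in A}\ind_{R_w},\qquad f^-=f_0-11\sum_{w\in A'}\ind_{L_w}.
\]
Label $S$ and $C_0$ by intervals containing $[-25kN,25kN]$. This meets the assumption of Proposition~\ref{prop:cut}, since $-11k\le f^\pm\le24kN+11k$ and $0\le\sigma\le22(N+1)$. In \eqref{eq:xy}, the state $x$ depends only on $A$ and the state $y$ only on $A'$. Denote them by $x_A$ and $y_{A'}$.

\begin{lemma}\label{lem:closed}
If $A\cap A'=\varnothing$, then there is no flip path from $x_A$ to $y_{A'}$.
\end{lemma}

\begin{proof}
Suppose there is one. Its cut $\U$ is a nonempty proper up-set, so by Lemma~\ref{lem:thin} some thin edge goes from $z'\notin\U$ up to $z\in\U$. Obtain $u'$ from $z'$ by rounding the first coordinate down to an even number, and $u$ from $z$ by rounding it up to an odd number. Both points lie in $D^k$ because $N$ is odd. We have $u'\le u$, $u'\notin\U$ and $u\in\U$. The two points are joined by at most three thin edges, so $\psi(u)-\psi(u')\le9$.

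If $u'\in L_w$ and $u\in R_{w'}$, then $w$ and $w'$ differ by less than $44$ in every coordinate, so $w=w'$. As $A\cap A'=\varnothing$, at most one of $f^-(u')$ and $f^+(u)$ differs from the corresponding value of $f_0$. By \eqref{eq:zigzag},
\[
\bigl(f^-(u')-\sigma(u'_1)\bigr)-\bigl(f^+(u)-\sigma(u_1)\bigr)\ge22-9-11=2.
\]
This contradicts Proposition~\ref{prop:cut}.
\end{proof}

\begin{lemma}\label{lem:open}
If $A\cap A'\ne\varnothing$, then $x_A\leflip y_{A'}$.
\end{lemma}

\begin{proof}
Choose $w\in A\cap A'$, and put $f=f_0+11\cdot\ind_{R_w}-11\cdot\ind_{L_w}$. This function is increasing, and $f^-\le f\le f^+$. Write $F(u)=f(u)-\sigma(u_1)$. We claim that
\begin{equation}\label{eq:claim}
F(u')\le F(u)\qquad\text{whenever }u'\le u\text{ and }u'\lelex w\ltlex u.
\end{equation}
Let $j$ be the last coordinate in which $u'$ and $u$ differ. Then both agree with $w$ after coordinate $j$, and $u'_j\le w_j\le u_j$.

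Suppose that $j=1$. Either $u'\in L_w$, or $\psi(u')\le\psi(w)-11$. Likewise, either $u\in R_w$, or $\psi(u)\ge\psi(w)+11$. In all cases \eqref{eq:zigzag} gives $F(u')\le\psi(w)-11\le F(u)$.

Suppose that $j\ge2$. Since $u'\notin R_w$ and $u\notin L_w$, we have $F(u')\le\psi(u')$ and $F(u)\ge\psi(u)-22$. It suffices to find an increasing lattice path from $u'$ to $u$ of total width at least $22$. Recall that $w_j$ is even and $\theta(w_{j-1})=0$. If $u'_j=w_j$, then $u'_{j-1}\le w_{j-1}$, and the edge leaving $u'$ in direction $j$ has width $22-2\theta(u'_{j-1})\ge22$. If $u_j=w_j$, then $u_{j-1}\ge w_{j-1}$, and the edge entering $u$ in direction $j$ has width $22+2\theta(u_{j-1})\ge22$. Otherwise $u_j-u'_j\ge2$, and two consecutive edges in direction $j$ have total width $44$. This proves \eqref{eq:claim}.

For $a\in D^{k-1}$ and $q\in D$, define
\[
\xi(a)=\sigma(a_1)+\max\{F(u'):u'\lelex w,\ (u'_1,\dots,u'_{k-1})\le a\},\qquad
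I_q=\{a:w\ltlex(a,q)\}.
\]
The maximum is over a set that contains the origin and grows with $a$, so $\xi$ is steep. The final segments $I_q$ are empty for $q<w_k$ and equal to $D^{k-1}$ for $q>w_k$. If $a\notin I_q$, then $u'=(a,q)$ occurs in the maximum, so $f(a,q)\le\xi(a)$. If $a\in I_q$, then every $u'$ in the maximum has $u'_k\le w_k\le q$, hence $u'\le(a,q)$, and \eqref{eq:claim} gives $\xi(a)\le f(a,q)$. Proposition~\ref{prop:path} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $N\le67m$, the construction needs
\[
2+2(50kN+1)+k(N+1)\le102kN\le7000km\le n
\]
elements. Enlarge $C_0$ so that there are exactly $n$. Lemmas~\ref{lem:closed}, \ref{lem:open} and~\ref{lem:standard} give the first bound. If $n\ge14000k$, then $m\ge2$ and $m\ge n/(14000k)$. The remaining bounds follow from $\binom{M}{\lfloor M/2\rfloor}\ge2^{\lfloor M/2\rfloor}\ge2^{M/3}$ for $M\ge2$, and from \eqref{eq:balko}.
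\end{proof}

\subsection{A chain of gates}

For $k=3$ we place the gates in a single chain, using Proposition~\ref{prop:cut3} to pass from each to the next.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $N=m+2$. Labelling $C_0$ by $[-2N,4N]$ uses $9N+6\le n$ elements in total; enlarge $C_0$ so that there are exactly $n$. For $0<q<N$ put
\[
\mu_q=(N-q,q),\qquad f_0(b,\mu_q)=4b-2q+4\cdot\ind_{b=q-1}.
\]
At all other points, let $f_0(b,p,q)=4N$ if $q=N$, or if $q>0$ and $p+q>N$. Let $f_0=-2N$ at the remaining points. Put $\beta^+(0)=0$ and $\beta^-(N)=2N+3$, and let all other values of $\beta^\pm$ be $\pm\infty$.

The gates are $\Gamma=\{1,\dots,N-2\}$. For $i\in\Gamma$ we have $f_0(i,\mu_i)=2i$ and $f_0(i,\mu_{i+1})=2i+2$. Given $A,A'\subseteq\Gamma$, obtain $f^+$ from $f_0$ by raising the first of these values to $2i+1$ for each $i\in A$. Obtain $f^-$ by lowering the second to $2i+1$ for each $i\in A'$. Any set of such changes leaves the function increasing in $b$. It also stays increasing in $p$ and $q$, since the points $\mu_q$ form an antichain with the value $-2N$ below it and $4N$ above it. So \eqref{eq:xy} defines states $x_A$ and $y_{A'}$.

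Suppose that $A\cap A'=\varnothing$ and that a flip path leads from $x_A$ to $y_{A'}$. Take $\U$ and $\eta$ from Proposition~\ref{prop:cut3}. Since
\[
\eta(N,N-1)\ge2N+3>f^+(N,\mu_{N-1}),
\]
we have $(N,\mu_{N-1})\notin\U$, and hence $(N-1,\mu_{N-1})\notin\U$. Let $i\in\Gamma$, and assume that $(i+1,\mu_{i+1})\notin\U$. Then $(i,\mu_{i+1})\notin\U$, and because $i\notin A\cap A'$,
\[
\eta(i,i)\ge\eta(i,i+1)\ge f^-(i,\mu_{i+1})>f^+(i,\mu_i).
\]
So $(i,\mu_i)\notin\U$. By downward induction $(1,\mu_1)\notin\U$, and therefore $(0,\mu_1)\notin\U$. This gives the contradiction $2=f^-(0,\mu_1)\le\eta(0,1)\le0$.

Now suppose that $i\in A\cap A'$. Let $f$ be $f_0$ with just the two changes at gate $i$, and put
\[
\xi(b,p)=4b-2i+\ind_{b=i}.
\]
This function is increasing, takes values in $[-2N,4N]$, and lies between $\beta^-$ and $\beta^+$. For $q\le i$ we have $f(b,\mu_q)\ge\xi(b,p)$, with equality at $b=q=i$. For $q>i$ we have $f(b,\mu_q)\le\xi(b,p)$. Indeed, this is clear unless $b=q-1$; in that case equality holds for $q=i+1$, and $4b-2q+4\le4b-2i$ for $q\ge i+2$. Take $I_0=\varnothing$, $I_N=D^2$, and
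\[
I_q=\{(b,p):p+q\ge N\}\ \text{ for }0<q\le i,\qquad
I_q=\{(b,p):p+q>N\}\ \text{ for }i<q<N.
\]
These are nested final segments, none of them split, and Proposition~\ref{prop:path} gives $x_A\leflip y_{A'}$. Since $|\Gamma|=m$, Lemma~\ref{lem:standard} finishes the proof.
\end{proof}

The proof of Proposition~\ref{prop:cut} uses sets containing $g$, $g'$ and one element from each of $S$, $C_0$ and $C_1$. For $k=3$ the sets are too small for this, which is why our bound in that case is weaker.

\begin{question}
Is $\log_2\dim B(n,3)=\Theta(n^3)$?
\end{question}

\end{document}
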